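\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\exptn}{\mathbb{E}}
\newcommand{\Fb}{\overline F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[Branching with immigration in long-tailed environment]
{Branching processes with immigration in long-tailed random environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foss, Korshunov and Palmowski studied a branching process $Z_n$ with geometric
offspring and one immigrant per generation, in an i.i.d.\ environment where the
logarithm of the mean offspring has a subexponential distribution $F$.
They showed that $\prob(Z_n>m)\sim n\Fb(\log m)$ as $m\to\infty$.
We give a proof of about one page. Given the environment, $Z_n$ is itself
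geometric, and Bernoulli's inequality then traps its tail between the tails
of two sums of independent random variables.

The same inequalities give their bounds for the subcritical process, both
uniformly in $n$ and in the stationary regime, without their assumptions of
square-root insensitivity and of an offspring mean bounded away from zero.
We also find the exact constant in their principle of a single atypical environment.
\end{abstract}

\maketitle

\section{Introduction and main results}

The process studied here comes from the theory of nearest-neighbour random walks
in random environment \cite{Sol}. Kesten, Kozlov and Spitzer \cite{KKS} used it
to count the steps to the left that such a walk makes before it first reaches a given level.

Let $A_0,A_1,\ldots$ be i.i.d.\ random variables in $(0,1)$, generating the
$\sigma$-algebra $\cA$. Given $\cA$, let $B_{n+1,i}$, $n\ge0$, $i\ge1$, be independent with
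$\prob(B_{n+1,i}=k\mid\cA)=A_n(1-A_n)^k$, $k\ge0$. Define
\[
Z_0=0,\qquad Z_{n+1}=\sum_{i=1}^{Z_n+1}B_{n+1,i}.
\]
The conditional mean of $B_{n+1,i}$ is $e^{\xi_n}$, where $\xi_n:=\log((1-A_n)/A_n)$.
We write $F$ for the distribution of $\xi_n$, $\Fb$ for its tail, and
$S_{j,n}:=\xi_j+\ldots+\xi_n$, an empty sum being zero.

In \cite{KKS}, and in the large deviation results of \cite{DS}, the variable $\xi_0$
has a finite positive exponential moment. Foss, Korshunov and Palmowski \cite{FKP}
considered instead a \emph{long-tailed} $F$, meaning that $\Fb>0$ and
$\Fb(x-y)\sim\Fb(x)$ as $x\to\infty$ for each fixed $y$.
A long-tailed $F$ is \emph{subexponential} if $\overline{F*F}(x)\sim2\Fb(x)$.
The basic property of such distributions \cite[Chapter 3]{FKZ} is that, for each fixed $n$,
\begin{equation}\label{subexp}
\prob(\xi_0+\ldots+\xi_{n-1}>x)\ \sim\
\prob(\xi_0^++\ldots+\xi_{n-1}^+>x)\ \sim\ n\Fb(x)\quad\text{as }x\to\infty.
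\end{equation}

Our main purpose is to give a short proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{FKP}}]\label{thm:fixed}
If $F$ is long-tailed, then $\prob(Z_1>m)\sim\Fb(\log m)$ as $m\to\infty$.
If $F$ is subexponential, then, for every fixed $n\ge1$,
\[
\prob(Z_n>m)\ \sim\ n\Fb(\log m)\quad\text{as }m\to\infty.
\]
\end{thm}

For $n=1$ and regularly varying $\Fb$, this was obtained earlier by Bhattacharya and
Palmowski \cite{BP} from a Tauberian theorem. The proof in \cite{FKP} carries the
asymptotics from one generation to the next. It needs a formula and a Chernoff bound
for negative binomial tails, uniform estimates of $\exptn A_0^j(1-A_0)^m$,
and a three-part splitting over the values of $Z_n$. The proof below needs none
of these, and the only result it quotes is \eqref{subexp}.
All comparisons with \cite{FKP} refer to the preprint of July 2020;
we have not seen the text of the journal version.

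The remaining results concern the subcritical case,
\begin{equation}\label{stab}
\exptn|\xi_0|<\infty,\qquad a:=-\exptn\xi_0>0,
\end{equation}
in which $Z_n$ converges in distribution to a stationary variable $Z$. Put
\[
I_n(x):=\int_x^{x+na}\Fb(y)\,dy,\qquad 1\le n\le\infty.
\]
The \emph{integrated tail distribution} $F_I$ has tail $\Fb_I:=\min(1,I_\infty)$, so that
$I_n(x)=F_I(x,x+na]$ for large $x$. A distribution $F$ with finite mean is
\emph{strong subexponential} if
$\int_0^x\Fb(x-y)\Fb(y)\,dy\sim2\Fb(x)\int_0^\infty\Fb(y)\,dy$.
In that case both $F$ and $F_I$ are subexponential \cite[Theorem 3.27]{FKZ}.

\begin{thm}\label{thm:lower}
Assume \eqref{stab}, and let $m\to\infty$.

{\rm(i)} If $F$ is long-tailed, then
$\prob(Z_n>m)\ge(a^{-1}+o(1))I_n(\log m)$ uniformly in $n\ge1$.

{\rm(ii)} If $F_I$ is long-tailed, then
$\prob(Z>m)\ge(a^{-1}+o(1))\Fb_I(\log m)$.
\end{thm}

\begin{thm}\label{thm:upper}
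Assume \eqref{stab}, and let $m\to\infty$.

{\rm(i)} If $F$ is strong subexponential, then
$\prob(Z_n>m)\le(a^{-1}+o(1))I_n(\log m)$ uniformly in $n\ge1$.

{\rm(ii)} If $F_I$ is subexponential, then
$\prob(Z>m)\le(a^{-1}+o(1))\Fb_I(\log m)$.
\end{thm}

These are Theorems 1.2 and 1.3 of \cite{FKP} with fewer hypotheses.
There the lower bounds require $A_0$ to be bounded away from $1$, and the upper bounds
require $\Fb(x-\sqrt x)\sim\Fb(x)$ and $\Fb(x)e^{\sqrt x}\to\infty$.
The authors left open whether this square-root insensitivity is needed.
Theorem \ref{thm:upper} shows that it is not. For instance, the upper and lower
bounds match for every Weibull tail $e^{-x^\beta}$ with $0<\beta<1$.

A large population is typically caused by one very small $A_k$.
Following \cite{FKP}, for $c>1$ and $\varepsilon>0$ let $E_n(m)$ be the event that,
for some $k\in[0,n-1]$,
\begin{gather*}
Z_k\le c,\qquad \xi_k>\log m+(a+\varepsilon)(n-k),\\
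|S_{j,n-1}+a(n-j)|\le c+\varepsilon(n-j)\quad\text{for all }j\in[k+1,n-1].
\end{gather*}

\begin{thm}\label{thm:single}
Assume \eqref{stab} and let $F$ be strong subexponential. Then, for every $\varepsilon>0$,
\[
\lim_{c\to\infty}\liminf_{m\to\infty}\inf_{n\ge1}\prob(E_n(m)\mid Z_n>m)
\ =\ \frac{a}{a+\varepsilon},
\]
and the same holds with $\limsup$ in place of $\liminf$.
\end{thm}

Letting $\varepsilon\downarrow0$ gives the \emph{principle of a single atypical
environment}. Theorem 1.4 of \cite{FKP} states the limit $1$ for fixed $\varepsilon$,
whereas its proof reaches the lower bound $a/(a+\varepsilon)$ and then lets
$\varepsilon\downarrow0$. Theorem \ref{thm:single} shows that this last limit
has to be part of the statement.

All our proofs go through the finite perpetuity
\begin{equation}\label{perp}
\Pi_n:=\sum_{k=0}^{n-1}e^{S_{k,n-1}},\qquad\text{which satisfies}\quad
\Pi_0=0,\quad \Pi_{n+1}=e^{\xi_n}(1+\Pi_n).
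\end{equation}
It appears in \cite{FKP} as $\exptn(Z_n\mid\cA)$. Its subexponential tail asymptotics
are due to Dyszewski \cite{Dys} and Korshunov \cite{Kor20}; we do not use their theorems.
The simplification comes from the fact that $\Pi_n$ determines the whole conditional
law of $Z_n$. This fact is an instance of the classical calculus of linear fractional
generating functions, see \cite{KV}, and \cite{Als} for the connection with perpetuities.
Our contribution is to turn it into the two-sided bound of Lemma \ref{l:sandwich}
and to derive the four theorems from that bound.

Section \ref{sec:fixed} contains the complete proof of Theorem \ref{thm:fixed}.
Sections \ref{sec:lower}--\ref{sec:single} treat the subcritical case,
and Section \ref{sec:related} comments on other offspring and immigration laws.

\section{Tail asymptotics for a fixed generation, proof of Theorem \ref{thm:fixed}}
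\label{sec:fixed}

Throughout, $m\ge1$ is an integer, $x_m:=\log(m+1)\in[\log m,\log m+1]$,
and $\eta$ is a standard exponential random variable independent of everything else.
We need two lemmas. The second is a standard statement of Breiman's type \cite{Bre}
(see also \cite[Section 3]{Kor16}), which we prove for completeness.

\begin{lemma}\label{l:sandwich}
Given $\cA$, the variable $Z_n$ is geometric with mean $\Pi_n$. Moreover, for $n\ge1$,
\begin{equation}\label{sandwich}
\prob(\log\Pi_n-\eta>x_m)\ \le\ \prob(Z_n>m)\ \le\ \prob(\log\Pi_n+\eta>x_m).
\end{equation}
\end{lemma}

\begin{lemma}\label{l:smooth}
Let $X$ be independent of $\eta$ and long-tailed, with tail $T(x):=\prob(X>x)$.
Then there is $C<\infty$ such that
\begin{equation}\label{potter}
T(x-y)\le Ce^{y/2}T(x)\quad\text{for all }x\in\mathbb R,\ y\ge0,
\end{equation}
and $\prob(X\pm\eta>x)\sim T(x)$ as $x\to\infty$.
\end{lemma}

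\begin{proof}[Proof of Lemma \ref{l:sandwich}]
The geometric law on $\{0,1,\ldots\}$ with mean $\mu$ has generating function
$g_\mu(s)=1/(1+\mu(1-s))$, and
\[
g_\mu(s)\,g_\nu(g_\mu(s))=\frac{1}{1+\mu(1-s)+\nu\mu(1-s)}=g_{\mu(1+\nu)}(s).
\]
If $Z_n$ has conditional generating function $g_\nu$, then the left-hand side
with $\mu=e^{\xi_n}$ is that of $Z_{n+1}$. Since $Z_0=\Pi_0=0$, the first claim
follows from the recursion \eqref{perp}.

Thus $\prob(Z_n>m\mid\cA)=(1+1/\Pi_n)^{-(m+1)}$. Bernoulli's inequality
$(1+t)^r\ge1+rt$, for $r=\pm(m+1)$, gives
\begin{equation}\label{cond}
\Bigl(1-\frac{m+1}{\Pi_n}\Bigr)^+\ \le\ \prob(Z_n>m\mid\cA)\ \le\
\min\Bigl(1,\frac{\Pi_n}{m+1}\Bigr).
\end{equation}
The two bounds are exactly $\prob(\log\Pi_n-\eta>x_m\mid\cA)$ and
$\prob(\log\Pi_n+\eta>x_m\mid\cA)$. Taking expectations gives \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:smooth}]
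Choose $u_0$ so that $T(u)\le e^{1/2}T(u+1)$ for $u\ge u_0$, and put $z=\max(x-y,u_0)$.
Since $z+\lceil y\rceil\ge x$,
\[
T(u_0)\,T(x-y)\ \le\ T(z)\ \le\ e^{\lceil y\rceil/2}\,T(z+\lceil y\rceil)
\ \le\ e^{(y+1)/2}\,T(x),
\]
which is \eqref{potter}. Dominated convergence now yields
\[
\frac{\prob(X\pm\eta>x)}{T(x)}=\int_0^\infty\frac{T(x\mp y)}{T(x)}\,e^{-y}\,dy\ \to\ 1.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We claim that $\prob(\log\Pi_n>x)\sim n\Fb(x)$. For $n=1$ this is trivial, because
$\log\Pi_1=\xi_0$. For $n\ge2$ and subexponential $F$, the sum in \eqref{perp} is at least
its first term and at most $n$ times its largest term, so
\[
\xi_0+\ldots+\xi_{n-1}\ \le\ \log\Pi_n\ \le\ \xi_0^++\ldots+\xi_{n-1}^++\log n,
\]
and the claim follows from \eqref{subexp} and long-tailedness of $F$.
In particular, $\log\Pi_n$ is long-tailed. By Lemma \ref{l:smooth}, both bounds in
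\eqref{sandwich} are equivalent to $n\Fb(x_m)\sim n\Fb(\log m)$.
\end{proof}

\section{The lower bounds, proof of Theorem \ref{thm:lower}}
\label{sec:lower}

From now on we assume \eqref{stab}. Reversing the order of $\xi_0,\ldots,\xi_{n-1}$ gives
\begin{equation}\label{reverse}
\Pi_n\ \stackrel{d}{=}\ \sum_{k=0}^{n-1}e^{S_{0,k}}\ \uparrow\
\Pi_\infty:=\sum_{k=0}^\infty e^{S_{0,k}},
\end{equation}
and $\Pi_\infty<\infty$ a.s.\ by the strong law of large numbers.
By Lemma \ref{l:sandwich}, the limit $Z$ is therefore a mixed geometric variable with
random mean $\Pi_\infty$, and $\prob(Z_n>m)\uparrow\prob(Z>m)$.
Consequently \eqref{sandwich} also holds for $Z$ and $\Pi_\infty$.
We note as well that, if $F$ is long-tailed, then integration gives, for each fixed $y$,
\begin{equation}\label{shift}
I_n(x+y)\sim I_n(x)\quad\text{as }x\to\infty,\text{ uniformly in }n.
\end{equation}

We use the usual single big jump argument, as in \cite[Section 3]{FKP} and
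\cite[Chapter 5]{FKZ}. Here \eqref{cond} replaces all estimates of the population
after the jump. Fix $c>1$ and $\varepsilon>0$, put $b=a+\varepsilon$, and for
$k\in[0,n-1]$ define
\begin{align*}
J_k&:=\{\xi_k>x_m+2c+b(n-k)\},\\
G_k&:=\{Z_k\le c,\ |S_{j,n-1}+a(n-j)|\le c+\varepsilon(n-j)
\text{ for all }j\in[k+1,n-1]\}.
\end{align*}
Then $J_k\cap G_k\subseteq E_n(m)$. The event $G_k$ is independent of $\xi_k$, and
\[
1-\prob(G_k)\ \le\ \delta(c):=\prob(Z>c)
+\prob(|S_{1,j}+aj|>c+\varepsilon j\text{ for some }j\ge1),
\]
where $\delta(c)\to0$ as $c\to\infty$ by the strong law.

On $J_k\cap G_k$ we have $\log\Pi_n\ge\xi_k+S_{k+1,n-1}>x_m+c$.
On the $\cA$-measurable event $J_k\cap\{\log\Pi_n>x_m+c\}$, inequality \eqref{cond} gives
$\prob(Z_n\le m\mid\cA)\le e^{-c}$. Hence
\[
\prob(J_k\cap G_k\cap\{Z_n>m\})\ \ge\ (1-\delta(c)-e^{-c})\,\prob(J_k).
\]
Let $p:=\sum_{k=0}^{n-1}\prob(J_k)=\sum_{j=1}^n\Fb(x_m+2c+bj)$.
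Since $\Fb$ is non-increasing and $b>a$,
\[
b^{-1}I_n(x_m+2c+b)\ \le\ p\ \le\ q_m:=b^{-1}I_\infty(\log m),
\]
and $q_m\to0$. The events $J_k$ are independent, so Bonferroni's inequality bounds
$\prob(E_n(m)\cap\{Z_n>m\})$ from below by $(1-\delta(c)-e^{-c})p-p^2$.
Therefore, for all $n$ and $m$,
\begin{equation}\label{lower}
\prob(E_n(m)\cap\{Z_n>m\})\ \ge\ \frac{1-\delta(c)-e^{-c}-q_m}{a+\varepsilon}\,I_n(x_m+2c+b).
\end{equation}

The right-hand side is in particular a lower bound for $\prob(Z_n>m)$.
For (i), apply \eqref{shift}. For (ii), first let $n\to\infty$ and then use that
$F_I$ is long-tailed. In both cases the proof is finished by letting
$c\to\infty$ and $\varepsilon\downarrow0$. \qed

\section{The upper bounds, proof of Theorem \ref{thm:upper}}
\label{sec:upper}

As in \cite[Section 4]{FKP}, we compare with a random walk of slightly larger drift and
use the classical asymptotics for its maximum. Let a random walk start at $0$ and have
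i.i.d.\ increments with distribution $H$ and finite mean $-h<0$.
Let $M_n$ be its maximum over the first $n$ steps, $n\le\infty$. Then
\begin{equation}\label{walk}
\prob(M_n>x)\ \sim\ \frac1h\int_x^{x+nh}\overline H(y)\,dy\quad\text{as }x\to\infty
\end{equation}
holds for $n=\infty$ if $H_I$ is subexponential (\cite{Ver}, \cite[Theorem 5.2]{FKZ}),
and uniformly in $n\ge1$ if $H$ is strong subexponential
(\cite{Kor02}, \cite[Theorem 5.3]{FKZ}).

Fix $\varepsilon\in(0,a)$ and take the walk with increments $\xi_k+\varepsilon$, so that
$h=a-\varepsilon$. Both conditions on the distribution are preserved by this shift.
Since $S_{0,k}\le M_n-(k+1)\varepsilon$ for $k<n$, the $n$th sum in \eqref{reverse} is
at most $e^{M_n}/\varepsilon$. So \eqref{sandwich} gives, for $n\le\infty$ and
with $Z_\infty:=Z$,
\begin{equation}\label{upper}
\prob(Z_n>m)\ \le\ \prob(M_n+\eta>\log m+\log\varepsilon).
\end{equation}

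In case (ii), \eqref{walk} shows that $M_\infty$ is long-tailed, with tail equivalent to
$h^{-1}\Fb_I(x)$. By Lemma \ref{l:smooth}, the right-hand side of \eqref{upper} is
equivalent to $h^{-1}\Fb_I(\log m)$. Now let $\varepsilon\downarrow0$.

In case (i), \eqref{walk}, \eqref{shift} and $h<a$ give, for each fixed $y$,
\[
R(x,y):=\sup_{n\ge1}\frac{\prob(M_n>x-y)}{I_n(x)}\ \le\ \frac{1+o(1)}{h}
\quad\text{as }x\to\infty.
\]
Since $I_n\ge I_1$, and $I_1$ is positive and non-increasing, it follows that
$K:=\sup_{x\in\mathbb R}R(x,0)$ is finite. Integrating \eqref{potter} for $T=\Fb$ gives
$I_n(x-y)\le Ce^{y/2}I_n(x)$, whence $R(x,y)\le KCe^{y/2}$ for $y\ge0$.
By the reverse Fatou lemma,
\[
\sup_{n\ge1}\frac{\prob(M_n+\eta>x)}{I_n(x)}\ \le\ \int_0^\infty R(x,y)e^{-y}\,dy
\ \le\ \frac{1+o(1)}{h}.
\]
Combine this with \eqref{upper} and \eqref{shift}, and let $\varepsilon\downarrow0$. \qed

\section{A single atypical environment, proof of Theorem \ref{thm:single}}
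\label{sec:single}

Divide \eqref{lower} by $\prob(Z_n>m)$. Theorem \ref{thm:upper}(i) and \eqref{shift} give
\[
\liminf_{m\to\infty}\inf_{n\ge1}\prob(E_n(m)\mid Z_n>m)
\ \ge\ (1-\delta(c)-e^{-c})\,\frac{a}{a+\varepsilon}.
\]
In the other direction, $\prob(E_n(m))\le\sum_{j\ge1}\Fb(\log m+bj)\le q_m$ for every $n$.
Letting $n\to\infty$ and using Theorem \ref{thm:lower}(ii), we obtain
\[
\inf_{n\ge1}\prob(E_n(m)\mid Z_n>m)\ \le\ \frac{q_m}{\prob(Z>m)}
\ \le\ \frac{a+o(1)}{a+\varepsilon}\quad\text{as }m\to\infty.
\]
The two bounds agree as $c\to\infty$. \qed

\section{Related models}
\label{sec:related}

The upper bound in \eqref{cond} is also a case of the conditional Markov inequality, so it
does not depend on the geometric law. In \cite{FKP} that inequality is applied at the
single threshold $\Pi_n=me^{-\sqrt{\log m}}$, which is the source of their square-root
conditions. Averaging it over $\Pi_n$ costs only the additive term $\eta$.

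Suppose, then, that the offspring law in generation $n+1$ is arbitrary with conditional
mean $e^{\xi_n}$. Suppose also that the numbers of immigrants are conditionally
independent of the offspring numbers and have conditional means at most $L$.
Then $\exptn(Z_n\mid\cA)\le L\Pi_n$, and hence
\[
\prob(Z_n>m)\ \le\ \prob(\log\Pi_n+\eta>x_m-\log L).
\]
The upper bounds in Theorems \ref{thm:fixed} and \ref{thm:upper} therefore hold for such
processes with the same proofs, where $Z$ is the limit in distribution of $Z_n$ whenever
it exists. Our proofs of the lower bounds do use the geometric law.

\end{document}
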